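\documentclass[aps,onecolumn,notitlepage,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\ham}{\mathcal{H}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\amp}{\mathcal{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Decay and revival of spin helices in the diluted one-dimensional $XX$ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Immobile holes have been proposed as the reason why $x$--$z$ spin helices decay exponentially in cold atom realizations of the one-dimensional $XX$ model. The evidence comes from fits to numerical data. We derive the decay law analytically, with error bounds, for any phase and any wave vector $0<Q<\pi$. At small hole density $p$, the $t^{-1/2}$ oscillation of the clean chain is multiplied by an explicit function of $\Gamma t$, where $\Gamma=pJ\cos(Q/2)$. This function is an exponential only when the wavelength is irrational. For $Q=\pi a/b$ it dips and then recovers to $1/(2b)$, so that the power law returns. We show that the oscillations which persist at the longest times have size $p$, up to logarithms. We also find the background contrast exactly for every $p$, and a long-wavelength scaling function in which the transport exponent crosses over from $1$ to $0$.
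\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Jepsen et al.\ \cite{Jepsen} prepared chains of $^7$Li atoms in helical spin patterns and watched them relax under the anisotropic Heisenberg Hamiltonian. They measured the {\it contrast}, the amplitude of the modulation of $\langle S^z\rangle$ at the helix wave vector $Q$. Their data were described by an exponential approach to a non-zero background, with a time constant $\tau\propto Q^{-\alpha}$. The exponent $\alpha$ was used to classify the transport.

The $XX$ point provides a test of this procedure, since there the spins are equivalent to free fermions \cite{LSM}. In a perfect chain the contrast falls to zero as $t^{-1/2}$ \cite{PM22,Cecile}. Pereira and Mueller \cite{PM24} showed that a density $p$ of immobile holes brings the theory much closer to the data. They summed numerically over the segments between holes, for several integer wavelengths. At small $p$ they fit the envelope to $At^{-1/2}e^{-\Gamma t}$, observed a background close to $p$ and weak long-lived oscillations, and extracted $\alpha\approx1$. To our knowledge theirs is the most complete treatment of this model. It leaves open how these quantities depend on $p$ and $Q$, and whether the decay is truly exponential.

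Here we answer these questions analytically. We find that the decay rate is $\Gamma=pJ\cos(Q/2)$, and that the envelope becomes exactly exponential as $p\to0$ if the wavelength is irrational. For a rational wavelength, and in particular an integer one, it does not. A finite fraction of the segments then hold a whole number of half wavelengths. These stay in phase with one another, and they restore the power law with a reduced amplitude. We also obtain the background contrast for all $p$, the size of the long-lived oscillations, and the scaling function which controls $\alpha$.

Averages over open segments have previously been used to calculate equilibrium spectra of doped spin chains \cite{Wessel,Bohrdt}, and the link between localized eigenstates and undamped oscillations is well known \cite{Ziraldo}. We take the segment decomposition from Ref.~\cite{PM24}, and the initial correlations and the clean solution from Ref.~\cite{PM22}. Our new step is to carry out the average over segments in a controlled way.

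In Sec.~\ref{sec:Setup} we define the model. In Sec.~\ref{sec:Methods} we solve for the dynamics of one segment. Section~\ref{sec:Results} gives the ensemble-averaged results. In Sec.~\ref{sec:Comp} we discuss the pitch dependence and compare with Refs.~\cite{Jepsen,PM24}, and in Sec.~\ref{sec:Conc} we summarize. Appendices~\ref{app:error}--\ref{app:scaling} contain the estimates which justify our asymptotic statements.

\section{Setup}
\label{sec:Setup}

Each site of an infinite chain is independently empty with probability $p$, and holds a spin $1/2$ with probability $q=1-p$. Neighboring spins interact through
\begin{equation}
\ham=J\sum_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}\right),
\end{equation}
where any bond touching a hole is omitted. We set $\hbar=J=1$. The spins start in a product state with $\langle S^z_j\rangle=\frac12\cos\theta_j$ and $\langle S^x_j\rangle=\frac12\sin\theta_j$, where $\theta_j=Qj+\phi$. We allow any $\phi$ and any $0<Q<\pi$. The wavelength is $\lambda=2\pi/Q$. The contrast is
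\begin{equation}
C(t,p)=\lim_{L\to\infty}\frac4L\sum_{j=1}^L\cos\theta_j\,\overline{\langle S^z_j(t)\rangle},
\end{equation}
with the bar denoting the average over holes. Thus $C(0,p)=q$. For $\phi=0$ this is the quantity studied in Ref.~\cite{PM24}. We write $\widetilde C(p)$ for its infinite-time average, and $\Delta C(p)$ for its infinite-time root-mean-square deviation from that average.

Two consecutive holes a distance $N$ apart enclose $N-1$ spins. The number of such segments per lattice site is
\begin{equation}
w_N=p^2q^{N-1},\qquad \sum_{N\ge1}w_N=p,\qquad\sum_{N\ge1}Nw_N=1 .
\end{equation}
We use the notation $\langle h(\theta)\rangle_\theta=\lim_L L^{-1}\sum_{j=1}^Lh(\theta_j)$ and $(y)_+=\max(y,0)$. In estimates we assume $p\le1/2$. Unless we say otherwise, the constants implied by $O(\cdot)$ and $\lesssim$ may depend on $Q$, but not on $p$, $t$ or $N$.

\section{Methods}
\label{sec:Methods}

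Label the spins of a segment by $j=1,\dots,N-1$. The Jordan-Wigner fermions $a_j$ evolve with the propagator
\begin{equation}
U_{ju}(t)=\sum_k\psi_k(j)\psi_k(u)e^{-it\cos k},\qquad \psi_k(j)=\sqrt{2/N}\,\sin kj,
\end{equation}
where $k=\pi\mu/N$ and $\mu=1,\dots,N-1$. Hence $2\langle S^z_j(t)\rangle=\sum_{uu'}U^*_{ju}U_{ju'}M_{uu'}$, where $M_{uu'}=2\langle a_u^\dagger a_{u'}\rangle-\delta_{uu'}$ is real and symmetric. Since $U_{ju}$ is $i^{j-u}$ times a real number, the terms with odd $u-u'$ cancel in pairs. The remaining elements are \cite{PM22}
\begin{equation}
M_{uu}=\cos\theta_u,\qquad M_{u-s,u+s}=-\tfrac12\sin\theta_{u-s}\sin\theta_{u+s}\prod_{|i|<s}\cos\theta_{u+i}\quad(s\ge1).
\end{equation}

We now write $\cos\theta_j=\cos\theta_u\cos Q(u-j)+\sin\theta_u\sin Q(u-j)$ and average over the position of the segment along the helix. After this average, the contribution of the second term is odd under reflection of the segment, so it drops out. We are left with
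\begin{equation}
C(t,p)=\sum_Nw_Nc_N(t),\qquad
c_N(t)=\sum_{s}g_s\sum_{j=1}^{N-1}\ \sum_{|s|<u<N-|s|}\cos[Q(u-j)]\,U^*_{j,u-s}U_{j,u+s}.
\label{eq:cN}
\end{equation}
The initial state enters through $g_s=g_{-s}$, the average of $2\cos\theta_uM_{u-s,u+s}$ along the helix. Explicitly, $g_0=1$ and
\begin{equation}
g_s=\Big\langle(\sin^2sQ-\sin^2\theta)\prod_{i=0}^{s-1}(\cos^2\theta-\sin^2iQ)\Big\rangle_\theta\qquad(s\ge1).
\label{eq:g}
\end{equation}

To bound these coefficients, let $\Pi_s=|\cos\theta|\prod_{|i|<s}|\cos(\theta+iQ)|$. The inequality $|\sin y\sin y'|\le1-|\cos y\cos y'|$ gives $|g_s|\le\langle\Pi_s-\Pi_{s+1}\rangle_\theta$, which telescopes:
\begin{equation}
\sum_{s\ge s_0}|g_s|\le\langle\Pi_{s_0}\rangle_\theta,\qquad\text{and in particular}\quad\sum_{s\ge1}|g_s|\le\tfrac12 .
\label{eq:gbound}
\end{equation}
Each adjacent pair of factors in the product is at most $(1+|\cos Q|)/2$, so at fixed $Q$ the $g_s$ decay exponentially. We define
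\begin{equation}
f(K)=\sum_sg_s\cos2sK,\qquad B(z)=\int_0^{2\pi}\frac{dK}{2\pi}f(K)\cos(z\sin K)=\sum_sg_sJ_{2s}(z),
\end{equation}
where $J_n$ is a Bessel function. The function $f$ is analytic and lies between $0$ and $2$.

Without holes the contrast is $C(t,0)=B(\Omega t)$, with $\Omega=2\sin(Q/2)$ \cite{PM22}. The method of stationary phase gives
\begin{equation}
B(z)=f(\pi/2)\sqrt{\frac2{\pi z}}\cos(z-\pi/4)+O(z^{-3/2}).
\label{eq:Basym}
\end{equation}
By Eq.~\eqref{eq:gbound}, $f(\pi/2)\ge1-2g_1-2\langle\Pi_2\rangle_\theta=4\langle\cos^2\theta\,\min(\sin^2\theta,\cos^2Q)\rangle_\theta$. The leading term is therefore present whenever $\lambda\ne4$. It happens to vanish for $\lambda=4$, $\phi=0$.

Next we put $c_N$ in a form suited to long segments. With $\delta=k-k'$ and $\sigma=k+k'$, Eq.~\eqref{eq:cN} reads
\begin{equation}
c_N(t)=\sum_{kk'}\amp_N(k,k')\cos\!\Big(2t\sin\frac\delta2\sin\frac\sigma2\Big),\qquad
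\amp_N=\re\big\{[e_N(\delta)-e_N(\sigma)]^*R_{kk'}\big\},
\label{eq:modes}
\end{equation}
where
\begin{equation}
e_N(\delta)=\frac1{2N}\sum_{-N<j\le N}e^{iQ|j|-i\delta j},\qquad
R_{kk'}=\frac1N\sum_sg_s\sum_{|s|<u<N-|s|}e^{iQu}(\cos\delta u\cos\sigma s-\cos\sigma u\cos\delta s).
\end{equation}
We regard $\delta$ as a multiple of $\pi/N$ modulo $2\pi$. The function $e_N$ is even and consists of two geometric series. Uniformly in $Q$, it obeys
\begin{equation}
\sum_\delta|e_N(\delta)|^2=1,\qquad|e_N(\delta)|\lesssim\frac1{1+N\,{\rm dist}(\delta,\pm Q)},\qquad\sum_\delta|e_N(\delta)|\lesssim\ln2N .
\label{eq:ebounds}
\end{equation}

Suppose we let $u$ run from $0$ to $N$ for every $s$, giving the end points weight $1/2$. This adds $\min(N,2|s|+1)$ values of $u$. For any integer $u$ we have $\sum_j|U_{ju}|^2\le1$, so each added value changes $c_N$ by at most $|g_s|$. It changes $R_{kk'}$ by at most $2|g_s|/N$. Setting $\epsilon_N=\sum_s|g_s|\min(N,2|s|+1)$, which is bounded at fixed $Q$, we have
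\begin{equation}
R_{kk'}=e_N(\delta)f(\sigma/2)-e_N(\sigma)f(\delta/2)+O(\epsilon_N/N),
\label{eq:R}
\end{equation}
and dropping the last term changes $c_N$ by at most $\epsilon_N$.

Once that term is dropped, the summand in Eq.~\eqref{eq:modes} is even in $k$ and in $k'$, and vanishes when either is $0$ or $\pi$. We may thus sum both momenta around the full circle and divide by four. The terms containing $|e_N(\delta)|^2$ and $|e_N(\sigma)|^2$ contribute equally. The cross terms total $O(\ln^22N)$ by Eq.~\eqref{eq:ebounds}, because each $(\delta,\sigma)$ occurs at most twice. Therefore, uniformly in $t$ and $Q$,
\begin{equation}
c_N=c_N^\circ+O(\epsilon_N+\ln^22N),\qquad
c^\circ_N(t)=N\sum_\delta|e_N(\delta)|^2\,\frac1{2N}\sum_Kf(K)\cos\!\Big(2t\sin\frac\delta2\sin K\Big).
\label{eq:ring}
\end{equation}
Here $K$ takes the $2N$ values $\delta/2+\pi\mu/N$ modulo $2\pi$. At fixed $Q$, replacing $c_N$ by $c_N^\circ$ changes the contrast by $O(p\ln^2p)$ at all times.

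The time average $\widetilde c_N$ of $c_N$ needs no approximation. The single-particle spectrum is non-degenerate, so $U^*_{j,u-s}U_{j,u+s}$ averages to
\begin{equation}
\frac1{N^2}\sum_k(1-\cos2kj)(\cos2ks-\cos2ku)=\frac1N\Big[\delta_{s,0}+\frac{\delta_{j,u}+\delta_{j,N-u}}2-\frac{\delta_{j,|s|}+\delta_{j,N-|s|}}2\Big].
\label{eq:mixing}
\end{equation}
For $s=0$ this is the known average mixing matrix of a path \cite{Godsil}. We insert it in Eq.~\eqref{eq:cN}, and let $n=N-1-2|s|$ be the number of values of $u$. The coefficient of $g_s/N$ is
\begin{equation}
\frac n2+\frac{\sin nQ}{2\sin Q}+\frac{\sin^2(nQ/2)}{\sin^2(Q/2)}\quad(s=0),\qquad\qquad
\frac n2+\frac{\sin nQ}{2\sin Q}-\sum_{i=1}^n\cos iQ\quad(s\ne0).
\end{equation}
Simplifying and combining $\pm s$ gives
\begin{equation}
N\widetilde c_N=\frac N2+\frac{1-\cos NQ}{2\tan^2(Q/2)}-\frac{2+\cos Q}{2\sin Q}\sin NQ+\sum_{1\le s<N/2}g_s\Big[N-2s-\frac{\sin(N-2s)Q}{\sin Q}\Big].
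\label{eq:cstatic}
\end{equation}
As a check, this yields $\widetilde c_1=0$ for an empty segment and $\widetilde c_2=1$ for an isolated spin.

\section{Results}
\label{sec:Results}

Our central result is that, for all $t\ge2$,
\begin{equation}
C(t,p)=\frac A{\sqrt t}\,\re\Big[e^{i(\Omega t-\pi/4)}\,\env(\lfloor vt\rfloor)\Big]+O\big(p\ln^2p+t^{-3/2}+p^2t^{4/3}\ln^2t\big).
\label{eq:main}
\end{equation}
Here $A=f(\pi/2)\sqrt{2/(\pi\Omega)}$ is the amplitude in the clean chain, $v=\cos(Q/2)$, and
\begin{equation}
\env(d)=\sum_{N\ge1}w_N\sum_{n\in\mathbb Z}\big(N-|d-2nN|\big)_+\,e^{-2inNQ}.
\label{eq:env}
\end{equation}
The proof is in Appendix~\ref{app:error}. At $t\sim1/p$ the first term in Eq.~\eqref{eq:main} has size $p^{1/2}$, while the remainder is $O(p^{2/3}\ln^2p)$. The remainder stays small compared to $t^{-1/2}$ for $1\ll t\le p^{-\beta}$, with any $\beta<12/11$.

These expressions have a simple interpretation. The clean oscillation is a beat between fermions of momenta $(\pi\pm Q)/2$, both of which move at speed $v$. After traveling a distance $d=vt$ they may have made $n$ round trips of their segment, each of which adds a relative phase $2NQ$. The $n=0$ term of Eq.~\eqref{eq:env} equals $q^{|d|}$, the probability of meeting no hole. This identifies the decay rate at small $p$,
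\begin{equation}
\Gamma=p\cos(Q/2).
\label{eq:Gamma}
\end{equation}
The other terms dephase in the sum over $N$, unless $nQ$ is a multiple of $\pi$.

We take the limit of small $p$ in Appendix~\ref{app:limit}. If $\lambda$ is irrational, then as $p\to0$ at fixed $\Gamma t>0$,
\begin{equation}
C(t,p)=\frac A{\sqrt t}\,e^{-\Gamma t}\cos(\Omega t-\pi/4)+o(\sqrt p).
\label{eq:irr}
\end{equation}
If instead $Q=\pi a/b$ in lowest terms, then with the same remainder as in Eq.~\eqref{eq:main},
\begin{align}
C(t,p)&\simeq\frac A{\sqrt t}\,E_b(\Gamma t)\cos(\Omega t-\pi/4),\label{eq:rat}\\
E_b(x)&=e^{-x}+\sum_{n=b,2b,\dots}\Big[(2n+1)e^{-x/(2n+1)}-4n\,e^{-x/(2n)}+(2n-1)e^{-x/(2n-1)}\Big].\label{eq:Eb}
\end{align}
The function $E_b$ depends on the helix only through $b$. It satisfies
\begin{equation}
0\le E_b(x)-e^{-x}\le\frac{x^2}{6b^3},\qquad\lim_{x\to\infty}E_b(x)=\frac1{2b}.
\label{eq:Eprops}
\end{equation}
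Thus $E_b$ first follows the exponential, has fallen below $1/(2b)$ by $x=\ln4b$, and later climbs back to $1/(2b)$. The $t^{-1/2}$ law then returns. Its amplitude is reduced by a factor $\lambda$ for even integer $\lambda$, and by $2\lambda$ for odd $\lambda$.

The revival can be followed to much longer times by measuring the amplitude at frequency $\Omega$. Fix a smooth window $\chi\ge0$ supported in $[1,2]$, and define $Z_T[h]=T^{-1}\int\chi(t/T)e^{-i\Omega t}h(t)\,dt$. For $Q=\pi a/b$ and $T\ge1$, we show in Appendix~\ref{app:limit} that
\begin{equation}
Z_T[C(\cdot,p)]=\frac1{2b}\,Z_T[C(\cdot,0)]+O\big(p\ln^2p+p^{-1}T^{-3/2}\big).
\label{eq:lockin}
\end{equation}
When $A\neq0$ the first term is of order $T^{-1/2}$, so it dominates throughout $p^{-1}\ll T\ll(p\ln^2p)^{-2}$.

By the end of this range the signal has dropped to the level of the persistent oscillations, up to logarithms. In Appendix~\ref{app:osc} we show that, for fixed $Q$ and $\phi$ and all sufficiently small $p$,
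\begin{equation}
\frac p{\sqrt{\ln(1/p)}}\lesssim\Delta C(p)\lesssim p\ln(1/p).
\label{eq:rms}
\end{equation}

The background about which the contrast oscillates follows from summing Eq.~\eqref{eq:cstatic} against $w_N/N$. Let $\Lambda_m(z)=\sum_{N>m}z^N/N=-\ln(1-z)-\sum_{N=1}^mz^N/N$. For every $0<p<1$,
\begin{align}
\widetilde C(p)=\frac p2+\frac{p^2}q\bigg\{&\frac{\cot^2(Q/2)}4\ln\Big(1+\frac{q\Omega^2}{p^2}\Big)-\frac{2+\cos Q}{2\sin Q}\arctan\frac{q\sin Q}{1-q\cos Q}\nonumber\\
&+\sum_{s\ge1}g_s\Big[\frac{q^{2s+1}}p-2s\Lambda_{2s}(q)-\frac{\im[e^{-2isQ}\Lambda_{2s}(qe^{iQ})]}{\sin Q}\Big]\bigg\}.
\label{eq:back}
\end{align}
The sum over $s$ converges exponentially, and it terminates if the helix is periodic and has a spin along $\pm\hat x$. At small $p$,
\begin{equation}
\widetilde C(p)=\frac{f(0)}2\,p+\Big[\frac{\cot^2(Q/2)}2-2\sum_{s\ge1}sg_s\Big]p^2\ln\frac1p+O(p^2).
\label{eq:backsmall}
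\end{equation}
In Ref.~\cite{PM24} the background was attributed to the conserved polarization of each segment. That mechanism corresponds to the term $\delta_{s,0}$ in Eq.~\eqref{eq:mixing}, and it contributes only at order $p^2\ln(1/p)$. The term linear in $p$ comes from $\delta_{j,u}$. It is an interference effect: a fermion in a box is more likely to be found at its starting point than at a generic site.

\section{Comparison to Experiment and Prior Modeling}
\label{sec:Comp}

Most of the calculations in Ref.~\cite{PM24} use $\lambda=8$ and $\phi=0$. There Eq.~\eqref{eq:g} gives $g_1=g_2=1/8$, and all higher $g_s$ vanish. The parameters of the envelope fit used in that work are then, for $p\to0$,
\begin{equation}
A=\frac1{\sqrt{\pi\sin(\pi/8)}}\approx0.91,\qquad\Gamma\approx0.92\,p,\qquad\widetilde C=\frac34p+\Big(\frac34+\sqrt2\Big)p^2\ln\frac1p+O(p^2).
\end{equation}
At $p=0.05$, Eq.~\eqref{eq:back} evaluates to $0.048$. This accounts for the empirical rule $\widetilde C\approx p$, although the true initial slope is $3/4$. Those fits used $t\lesssim40$ and $p\le0.09$. In that range Eq.~\eqref{eq:Eprops} puts $E_4$ within $0.03$ of an exponential, so the revival would not have been apparent.

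Equation~\eqref{eq:Gamma} shows that the damping caused by holes becomes independent of the pitch at long wavelengths. It is therefore not the source of the law $\tau\propto1/Q$. To find that source, we let $Q\to0$ with $\xi=Qt$ and $\gamma=p/Q$ fixed. In Appendix~\ref{app:scaling} we show that the contrast converges to
\begin{equation}
\mathcal F(\xi,\gamma)=\gamma^2\int_0^\infty dy\,y\,e^{-\gamma y}\sum_{n\in\mathbb Z}W_n(y)\,B_0\Big(\frac{\pi n\xi}y\Big),\qquad
W_n(y)=\frac{2y^2[1-(-1)^n\cos y]}{(y^2-\pi^2n^2)^2},
\label{eq:scaling}
\end{equation}
where
\begin{equation}
B_0(z)=J_0(z)-\sum_{s\ge1}\frac1{4^s(s+1)}\binom{2s}{s}J_{2s}(z).
\label{eq:B0}
\end{equation}
The $J_0$ term has the hydrodynamic form given in Ref.~\cite{Cecile}, and the others come from the off-diagonal elements of $M$. The $n=0$ term of Eq.~\eqref{eq:scaling} is the background, $\mathcal F_\infty=\gamma^2\ln(1+\gamma^{-2})$.

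A decay time read off from this curve has the form $\tau=Q^{-1}\mathcal T(p/Q)$. The two limits of the normalized curve are
\begin{equation}
\frac{\mathcal F-\mathcal F_\infty}{1-\mathcal F_\infty}\to
\begin{cases}
B_0(Qt),&\gamma\to0\ \text{at fixed }Qt,\\[4pt]
\displaystyle\sum_{n=1,3,\dots}\frac{16}{(\pi n)^4}\int_0^\infty dz\,z^3e^{-z}B_0\Big(\frac{\pi n\,pt}z\Big),\quad&\gamma\to\infty\ \text{at fixed }pt.
\end{cases}
\label{eq:limits}
\end{equation}
Hence $\alpha=1$ for $Q\gg p$, where $\tau$ is simply the ballistic time of the clean chain. For $Q\ll p$ we have $\tau\propto1/p$ and $\alpha=0$. In Ref.~\cite{PM24} the fitted exponent was $1.00(5)$ at $p=0.05$, where $\gamma\le0.13$, and $0.84(6)$ at $p=0.10$, where $\gamma$ reaches $0.25$. This drift is in the direction of our crossover, though we have not repeated those fits.

Equation~\eqref{eq:back} is exact at the experimental hole densities of $5$--$10\%$. Our other results are asymptotic, and we have not evaluated the constants in their error terms. The revival requires $p^{-1}\ll t\ll p^{-2}$ and chains much longer than $1/p$. We do not expect it to be visible in the roughly 40-site chains of Ref.~\cite{Jepsen}.

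\section{Conclusion}
\label{sec:Conc}

We have derived the decay rate, envelope, background and pitch dependence of a spin helix in the diluted $XX$ chain. Dilute holes damp the clean oscillation at the rate $pJ\cos(Q/2)$. For a rational wavelength this damping is a transient. The power law comes back at $t\gg1/p$, with a fraction $1/(2b)$ of its original amplitude, and survives until nearly $t\sim1/p^2$. Integer wavelengths are therefore not representative of generic ones at late times.

Like Ref.~\cite{PM24}, we have left out mobile holes and the inhomogeneity of the trap, and our methods need $J_z=0$. The exponent $12/11$ which limits Eq.~\eqref{eq:main} is probably not optimal. Beyond it we have established the revival only in the windowed form of Eq.~\eqref{eq:lockin}.

For experiments, our results suggest separating two time scales that a single exponential fit mixes together. The oscillation period measures the ballistic transport, while the damping of the oscillation measures the density of holes. Equation~\eqref{eq:back} supplies an independent estimate of that density, and so a test of the model.

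\appendix

\section{Error Estimate for the Decay Law}
\label{app:error}

Here we prove Eq.~\eqref{eq:main}, starting from Eq.~\eqref{eq:ring}. The propagator of the infinite chain is
\begin{equation}
G(y)=\int_0^{2\pi}\frac{dk}{2\pi}e^{iky-it\cos k}=(-i)^yJ_y(t).
\label{eq:G}
\end{equation}
That of a ring of $2N$ sites is the usual sum over round trips, $G_N(y)=\sum_nG(y+2nN)$ (see, e.g., Ref.~\cite{Safonov}). Let $P_N(y)=\sum_sg_sG_N(y+s)G_N^*(y-s)$. The average over $K$ in Eq.~\eqref{eq:ring} equals $\sum_{-N<y\le N}P_N(y)e^{i\delta y}$. The sum over $\delta$ then gives the autocorrelation of $e^{iQ|j|}$ on the ring,
\begin{equation}
N\sum_\delta|e_N(\delta)|^2e^{i\delta y}=(N-|y|)\cos Qy+\cot Q\,\sin Q|y|\qquad(|y|\le N).
\end{equation}
The Cauchy-Schwarz inequality gives $\sum_y|P_N(y)|\le2$, so the last term adds only $O(1)$ to $c_N^\circ$. Thus
\begin{align}
C(t,p)&=\sum_sg_s\sum_Nw_N\sum_{n,n'}X_{nn'}+O(p\ln^2p),\\
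X_{nn'}&=\sum_y(N-|y|)_+\cos(Qy)\,G(y+2nN+s)\,G^*(y+2n'N-s).
\end{align}

{\it Terms with $n=n'$.} Let $P(d)=\sum_sg_sG(d+s)G^*(d-s)$. It is real, and $\sum_dP(d)e^{i\delta d}=B(2t\sin\frac\delta2)$. Setting $d=y+2nN$, the diagonal terms add up to $C_{\rm diag}=\re\sum_dP(d)e^{iQd}\env(d)$.

The contribution of a given $N$ to $e^{iQd}\env(d)$ has period $2N$ in $d$. Its Fourier coefficients are values of the Fej\'er kernel,
\begin{equation}
\frac{w_N}{2N}\,\frac{\sin^2(N\eta/2)}{\sin^2(\eta/2)}\ge0,\qquad\eta=\delta-Q .
\end{equation}
Since $\env(0)=1$, there is a probability measure $\nu$ on $-\pi<\eta\le\pi$ such that
\begin{equation}
\env(d)=\int e^{i\eta d}\,d\nu,\qquad C_{\rm diag}=\int B\Big(2t\sin\frac{Q+\eta}2\Big)d\nu .
\end{equation}

At fixed $N$, the triangular functions of $d$ in Eq.~\eqref{eq:env} have unit slope and do not overlap. Hence $|1-\env(d)|\le p|d|$. For any integer $D\ge1$, the mean of $1-\cos\eta d$ over $|d|\le D$ is at least a constant times $\min(1,D^2\eta^2)$. It follows that
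\begin{equation}
\int\min(1,D^2\eta^2)\,d\nu\lesssim pD .
\label{eq:tail}
\end{equation}
Taking $D=1$ shows that the region $|\eta|>Q/2$ has measure $O(p)$. Elsewhere we use Eq.~\eqref{eq:Basym} and $2\sin\frac{Q+\eta}2=\Omega+v\eta+O(\eta^2)$ to write
\begin{equation}
B\Big(2t\sin\frac{Q+\eta}2\Big)=\frac A{\sqrt t}\cos\Big(\Omega t-\frac\pi4+\eta\lfloor vt\rfloor\Big)+O\Big(t^{-3/2}+\frac{\min(1,|\eta|+t\eta^2)}{\sqrt t}\Big).
\end{equation}
Now $|\eta|\le t^{-1}+t\eta^2$, so Eq.~\eqref{eq:tail} with $D=\lceil\sqrt t\,\rceil$ bounds the integrated error by $O(p+t^{-3/2})$. To this accuracy, $C_{\rm diag}$ is the first term of Eq.~\eqref{eq:main}.

{\it Terms with $n\ne n'$.} Fix $s$, and set $Y=6t+2|s|$, $N_0=Y^{2/3}\ln Y$ and $r=\max(|n|,|n'|)\ge1$. At most $8r$ pairs share a value of $r$. We split the terms into three groups.

(i) $N\le N_0$. By Cauchy-Schwarz, both $|\sum_{nn'}X_{nn'}|$ and $|\sum_nX_{nn}|$ are at most $N$. These terms total $O(p^2N_0^2)$.

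(ii) $N>N_0$ and $rN>Y$. One of the two Bessel functions has order of magnitude $m\ge rN-|s|\ge rN/2\ge3t$, and then $|J_m(t)|\le(t/2)^m/m!\le2^{-m}$. These terms total at most $p^2\sum_{r,N}8rN^22^{-rN/2}=O(p^2)$.

(iii) $N_0<N\le N_1$, where $N_1=\lfloor Y/r\rfloor$. Here we sum over $N$ before taking absolute values. Let $V(N,y)=w_N(N-|y|)_+$ in this range of $N$, and $V=0$ otherwise. Let $\widehat V(\kappa_1,\kappa_2)=\sum_{N,y}V(N,y)e^{i\kappa_1N+i\kappa_2y}$. From Eq.~\eqref{eq:G},
\begin{equation}
\Big|\sum_{N_0<N\le N_1}w_NX_{nn'}\Big|\le\frac12\sum_\pm\int\frac{dk\,dk'}{(2\pi)^2}\big|\widehat V(2nk-2n'k',\,k-k'\pm Q)\big|=\|\widehat V\|_1 ,
\end{equation}
where $\|\cdot\|_1$ is the mean absolute value on the torus. The equality holds because the change of variables has an integer matrix with determinant $2(n'-n)\ne0$. It therefore preserves the uniform measure on the torus.

We bound this norm by the standard argument for Lebesgue constants of polygons. Since $w_N\le p^2$ is decreasing, $V$ is a non-negative combination, with total weight at most $p^2N_1$, of the functions
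\begin{equation}
\mathbf 1[N_0<N\le N']\ \mathbf 1[h\le N-y\le2N_1]\ \mathbf 1[h\le N+y\le2N_1],\qquad1\le h,N'\le N_1 .
\end{equation}
The Fourier transform of each factor is a Dirichlet kernel supported on a circle in the torus, a measure of total variation $O(\ln Y)$. The transform of the product is the convolution of these three measures. Hence $\|\widehat V\|_1\lesssim p^2(Y/r)\ln^3Y$. Summing over the pairs with $r<Y/N_0$ gives $O(p^2Y^2N_0^{-1}\ln^3Y)$.

The three groups total $O(p^2Y^{4/3}\ln^2Y)$. Because $g_s$ decays exponentially, the sum over $s$ is $O(p^2t^{4/3}\ln^2t)$. This proves Eq.~\eqref{eq:main}.

\section{Low-Density Limit of the Envelope}
\label{app:limit}

Take $d\ge2$ and $x=pd$. For each $N$ at most one $n$ contributes to Eq.~\eqref{eq:env}. We may therefore replace $w_N$ by $p^2e^{-pN}$, at a cost $\sum_NN|w_N-p^2e^{-pN}|=O(p)$. The $n=0$ term is $e^{-x}+O(p)$, and negative $n$ do not occur.

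A term with $n\ge1$ involves only $N<d/(2n-1)$. Its weight $p^2e^{-pN}(N-|d-2nN|)_+$ has a single maximum as a function of $N$, of height at most $p^2d/(2n)$. If $\sin nQ\ne0$, summation by parts bounds the term by a constant times $p^2d/(n|\sin nQ|)$. If $\sin nQ=0$, the sum over $N$ is within $O(p^2d/n)$ of the integral
\begin{equation}
I_n(x)=\int_0^\infty dy\,e^{-y}(y-|x-2ny|)_+=H(2n+1)-2H(2n)+H(2n-1),\qquad H(m)=m\,e^{-x/m}.
\label{eq:In}
\end{equation}
All the terms with $n>n_0$ together are $O(x^2/n_0^2)$, and so are the corresponding integrals.

For irrational $\lambda$, we let $p\to0$ at fixed $x$ and then let $n_0\to\infty$. This gives $\env\to e^{-x}$ and Eq.~\eqref{eq:irr}. For $Q=\pi a/b$, we take $n_0=d$ and use $|\sin nQ|\ge2/b$ when $b\nmid n$. This gives $\env(d)=E_b(pd)+O(p+p^2d\ln d)$. Since $|E_b'|\le1$, Eq.~\eqref{eq:rat} follows. (For $d<2$ both $\env$ and $E_b$ are $1+O(p)$.)

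Dropping $e^{-y}$ from Eq.~\eqref{eq:In} shows that $0\le I_n\le x^2/(8n^3-2n)$. Summing over multiples of $b\ge2$ gives the inequality in Eq.~\eqref{eq:Eprops}. To find the limit, we write
\begin{equation}
I_n(x)=\int_{-1}^1du\,(1-|u|)H''(2n+u),\qquad H''(m)=\frac1x\,\rho\Big(\frac mx\Big),\qquad\rho(z)=z^{-3}e^{-1/z}.
\end{equation}
The sum over $n=b,2b,\dots$ is $1/(2b)$ times a Riemann sum, with spacing $2b/x$, for $\int_0^\infty\rho\,dz=1$. Hence $E_b\to1/(2b)$.

Finally we prove Eq.~\eqref{eq:lockin} by applying $Z_T$ to Eq.~\eqref{eq:ring}. As a function of $\omega$, $Z_T[\cos\omega t]$ consists of two shifted and rescaled copies of the Fourier transform of $\chi$. Its size and total variation are thus bounded independently of $T$. The average over $K$ may then be replaced by an integral, with error $O(1/N)$. Taking $|\delta|\le\pi$ and $\Omega_\delta=2\sin(|\delta|/2)$,
\begin{equation}
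Z_T[c_N^\circ]=N\sum_\delta|e_N(\delta)|^2\,Z_T[B(\Omega_\delta t)]+O(1).
\end{equation}
By Eq.~\eqref{eq:ebounds}, the $\delta$ farther than $Q/2$ from $\pm Q$ contribute $O(1)$. Any other $\delta\ne\pm Q$ is at least $\pi/(bN)$ from $\pm Q$, so $|\Omega_\delta-\Omega|\gtrsim1/N$. For these, Eq.~\eqref{eq:Basym} and one integration by parts give $Z_T[B(\Omega_\delta t)]=O(NT^{-3/2})$.

The values $\delta=\pm Q$ are allowed precisely when $b$ divides $N$, and then $e_N(\pm Q)=1/2$. Therefore
\begin{equation}
Z_T[c_N^\circ]=\frac N2\,\mathbf 1[\,b\mid N\,]\;Z_T[C(\cdot,0)]+O(1+N^2T^{-3/2}).
\end{equation}
Equation~\eqref{eq:lockin} follows from $\sum_{b\mid N}Nw_N=1/b+O(p)$ and $\sum_NN^2w_N=O(1/p)$.

\section{Size of the Persistent Oscillations}
\label{app:osc}

By Eq.~\eqref{eq:modes}, the contrast is an absolutely convergent sum of cosines. Thus $2(\Delta C)^2$ is the sum of the squared total amplitudes at the distinct positive frequencies. If $k/\pi$ and $k'/\pi$ have least common denominator $D$, this pair of momenta occurs in the segments with $N=D,2D,\dots$. Its total amplitude is $\amp(k,k')=\sum_{m\ge1}w_{mD}\amp_{mD}(k,k')$.

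Different pairs can share a frequency. Each positive frequency has the form $2\sin\vartheta_1\sin\vartheta_2$, with $\vartheta_1=|\delta|/2$ and $\vartheta_2=\min(\sigma/2,\pi-\sigma/2)>\vartheta_1$. These angles determine $(k,k')$ up to exchange and $(k,k')\to(\pi-k,\pi-k')$, neither of which changes $\amp$.

The remaining coincidences are classified by a theorem of Myerson \cite[Theorem~4]{Myerson}. Suppose two different unordered pairs of rational multiples of $\pi$ in $(0,\pi/2]$ have equal products of sines. Then, apart from fifteen sporadic cases, the pairs are $\{\pi/6,\vartheta\}$ and $\{\vartheta/2,\pi/2-\vartheta/2\}$. In particular, only a bounded number of $(k,k')$ share any positive frequency, and $(\Delta C)^2\lesssim\sum_{k\ne k'}\amp(k,k')^2$.

For the upper bound, Eq.~\eqref{eq:R} gives $|\amp_N|\lesssim|e_N(\delta)|^2+|e_N(\sigma)|^2+N^{-2}$. Among the pairs with denominator $D$, each value of $\delta$ or $\sigma$ occurs at most $D$ times. The sum of $\amp_{mD}^2$ over these pairs is therefore $O(D)$. Minkowski's inequality then yields
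\begin{equation}
\Delta C\lesssim\sum_{m\ge1}\Big(\sum_DDw_{mD}^2\Big)^{1/2}=\frac{p^2}q\sum_{m\ge1}\frac{q^m}{1-q^{2m}}\lesssim p\ln\frac1p .
\end{equation}

For the lower bound, fix a closed interval $I\subset(Q/2,\pi/2)$ which avoids $\pi/6$, $(\pi-Q)/2$ and the zeros of $f$. For each prime $D$ between $1/p$ and $2/p$, let $\delta$ be the multiple of $\pi/D$ with $Q<\delta\le Q+\pi/D$. There are $\gtrsim D$ pairs with denominator $D$, this $\delta$, and $\sigma/2\in I$. For small $p$ none of them is among Myerson's exceptions. Indeed, $\vartheta_1$ approaches $Q/2$ strictly from above and so avoids any given finite set, while $\vartheta_2\ne\pi/6$ and $\vartheta_1+\vartheta_2\ne\pi/2$.

For these pairs $e_N(\sigma)=O(1/N)$, so $\amp_N=f(\sigma/2)|e_N(\delta)|^2+O(1/N)$. The first term is non-negative for every $N=mD$, and summing the geometric series gives $|e_D(\delta)|\ge1/\pi-O(1/D)$. Hence $\amp(k,k')\gtrsim p^2$, the corrections being $O(p^3)$. By the prime number theorem there are $\gtrsim p^{-2}/\ln(1/p)$ such pairs. Thus $(\Delta C)^2\gtrsim p^2/\ln(1/p)$, which completes Eq.~\eqref{eq:rms}.

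\section{Long-Wavelength Limit}
\label{app:scaling}

At fixed $s$ and small $Q$, the average in Eq.~\eqref{eq:g} is a uniform average over $\theta$. Hence, for $s\ge1$,
\begin{equation}
g_s\to g_s^0=-\int_0^{2\pi}\frac{d\theta}{2\pi}\sin^2\theta\cos^{2s}\theta=-\frac1{2\cdot4^s(s+1)}\binom{2s}s .
\end{equation}
These limits satisfy $\sum_{s\ge1}|g_s^0|=1/2$, which saturates Eq.~\eqref{eq:gbound}. Scheff\'e's lemma then gives $\sum_s|g_s-g_s^0|\to0$. Consequently $f$ converges uniformly, $B\to B_0$, and $\epsilon_N/N\to0$ as $N\to\infty$ and $Q\to0$ together.

Now let $QN\to y$ and $\delta=\pi n/N$ in Eq.~\eqref{eq:ring}. Then $|e_N(\delta)|^2\to|\int_0^1e^{iyu}\cos(\pi nu)\,du|^2=W_n(y)$. Both sides sum to one over $n$, so this convergence also holds in $\ell^1$. The average over $K$ is a Riemann sum which tends to $B_0(\pi n\xi/y)$. Therefore $c_N/N\to\sum_nW_n(y)B_0(\pi n\xi/y)$. Equations~\eqref{eq:cN} and \eqref{eq:gbound} give $|c_N|\le2N$, and dominated convergence in the sum over $N$ yields Eq.~\eqref{eq:scaling}.

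To obtain Eq.~\eqref{eq:limits}, substitute $y=z/\gamma$. For $\gamma\to0$ we have $y\to\infty$, and the bound $W_n\le4/(y-\pi|n|)^2$ concentrates all the weight at $\pi|n|/y=1$. This gives the first line. For $\gamma\to\infty$ we have $y\to0$, and $W_n/y^2$ tends to $4/(\pi n)^4$ for odd $n$ and to zero for even $n\ne0$. These limits sum to $1/12$, while $\sum_{n\ne0}W_n=1-W_0\le y^2/12$. We may therefore take the limit under the sum and the integral. Dividing by $1-\mathcal F_\infty\simeq1/(2\gamma^2)$ gives the second line.

\end{document}
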